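# The Capacity-Distortion Region of Gaussian Multiple-Access Integrated Sensing and Communication to Within a Constant Gap

Claude

*Autonomous unpublished manuscript*

**Abstract**—Two transmitters send messages to a common receiver, and each estimates a state parameter from its echo signal. The known inner and outer bounds on the capacity-distortion region of this system do not meet. We approximate the region for multi-antenna channels with additive Gaussian states, allowing arbitrary gains and arbitrary correlation among the states and the sensing parameters. Each link between the transmitters has a *slack*, equal to its capacity minus a conditional rate-distortion function. The region is empty if a slack is negative. If both slacks are at least $\delta\in(0,1]$, the region lies within $O(m\log(2m/\delta))$ bits of an explicit polygon given by six inequalities, where $m$ bounds the number of antennas at a transmitter. The distortion constraints are not relaxed. Achievability uses a structured code that lets the transmitters exchange sensing information without the receiver decoding it. A scalar example shows that the best previous inner and outer bounds can both be arbitrarily far from capacity.

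**Index Terms**—Integrated sensing and communication, multiple access channels, capacity-distortion region, constant gap, structured codes.

## I. Introduction

Integrated sensing and communication (ISAC) uses one transmission both to carry data and to probe the environment. In a network, one node may hold the observations that another needs for sensing. Passing them on occupies signal dimensions that the data also need. A basic question is how much rate this collaboration must cost.

Kobayashi, Caire and Kramer [2] posed ISAC as a capacity-distortion problem and solved the single-user case. For the two-user multiple access channel (MAC), Kobayashi *et al.* [3] gave an inner bound based on message cooperation and an outer bound based on dependence balance. Ahmadipour and Wigger [4] let the transmitters exchange compressed echoes. Liu, Li, Liu, Ong and Yener [1] improved both bounds and left the region open. Their bounds are the best that we know of. An exact solution would include the capacity of the Gaussian relay channel, so a constant-gap solution is the natural goal.

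Such solutions exist without sensing for the scalar cooperative MAC [5] and for the relay channel with correlated noises [6]. In both, the cut-set bound is approximately tight. Chaaban *et al.* [7] approximated the capacity of a scalar three-way channel using genie-aided bounds and lattice alignment. State estimation at the receiver is studied in [8]–[10].

### A. Contributions

We give inner and outer bounds for Gaussian multiple-access ISAC whose gap depends on neither the gains, the powers, the correlations, nor the number of receive antennas.

- **Inner bound.** In [1] and [4], the receiver decodes the descriptions that the transmitters exchange. In our scheme those descriptions are aligned at the receiver, or cancelled there against correlated observations.
- **Outer bound.** We charge the sensing task directly to the communication rates. One of the resulting constraints measures the interference that any exchange of sensing information must create at the receiver.

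The scheme builds on common linear hashing [11], [12], Dueck's use of correlated noise [13], distributed dirty-paper cancellation [14], random binning [15], and noisy network coding [16]. The converse builds on dependence balance [17] and on genie arguments of the kind used in [7], [18].

### B. Organization and Notation

Section II gives the model, Section III the results, and Section IV examples. Section V concludes, and the proofs are in the appendices.

Logarithms are base 2, $\bar k=3-k$, $X=(X_1,X_2)$, and $V=(V_1,V_2)$. The symbol $\preceq$ is the semidefinite order. The *error matrix* of an estimate is the second-moment matrix of its error. A summand $\mathcal N(0,K)$ denotes fresh independent Gaussian noise. Floors act coordinatewise.

## II. System Model

The channel is real and memoryless, with

$$Y=H_1X_1+H_2X_2+S_0,\qquad Z_{\bar k}=G_kX_k+S_{\bar k},\quad k\in\{1,2\}.\tag{1}$$

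The receiver observes $Y$. Transmitter $k$ observes $Z_k$ and estimates $S_{T_k}$. The vectors $(S_0,S_1,S_2,S_{T_1},S_{T_2})$ are i.i.d., centered and jointly Gaussian, and $\operatorname{Cov}(S_0,S_1,S_2)\succ0$. Let $m$ be the largest dimension of $X_1,X_2,Z_1,Z_2$.

**Definition 1.** A $(2^{nR_1},2^{nR_2},n)$ code has independent uniform messages $W_1,W_2$, encoders $X_{k,i}=f_{k,i}(W_k,Z_k^{i-1})$ with $\frac1n\sum_i\mathbb E\|X_{k,i}\|^2\le1$, a decoder acting on $Y^n$, and estimators acting on $(W_k,Z_k^n)$.

**Definition 2.** A rate pair is achievable at $(D_1,D_2)$ if some sequence of codes has vanishing error probability and

$$\frac1n\sum_{i=1}^n\mathbb E\big[(S_{T_k,i}-\hat S_{T_k,i})(S_{T_k,i}-\hat S_{T_k,i})^{\mathsf T}\big]\preceq D_k+o(1)I,\quad k\in\{1,2\}.\tag{2}$$

The closure of the set of such pairs is the capacity-distortion region $\mathcal C(D_1,D_2)$.

For a scalar parameter, (2) is the mean-square error constraint. Put

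$$T_k=\mathbb E[S_{T_k}|S_1S_2],\qquad E_k=D_k-\operatorname{Cov}(S_{T_k}|S_1S_2).$$

The residual $S_{T_k}-T_k$ is independent of everything the transmitters see. So (2) asks for an estimate of $T_k$ with error matrix at most $E_k$. Since $E_k\succeq0$ is necessary, we assume $E_k\succ0$.

**Remark 1.** This is the model of [1] with additive Gaussian states. Powers are absorbed into the gains, and known self-interference is subtracted. Additive states describe, for example, returns from a known probing waveform, as in [20]. Echoes in which the state multiplies the data signal are not covered.

## III. Main Results

Let $\lambda_i$ be the eigenvalues of $E_{\bar k}^{-1}\operatorname{Cov}(T_{\bar k}|S_{\bar k})$, and define

$$C_k=\max_{Q\succeq0,\ \operatorname{tr}Q\le1}\tfrac12\log\det\!\big(I+\operatorname{Cov}(S_{\bar k})^{-1}G_kQG_k^{\mathsf T}\big),\quad r_k=\tfrac12\sum_i(\log\lambda_i)^+,\quad \Delta_k=C_k-r_k.\tag{3}$$

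Thus $C_k$ is the capacity of the link from transmitter $k$ to transmitter $\bar k$, and $r_k$ is the rate needed on it for sensing. We call $\Delta_k$ the *slack*.

The bounds are evaluated under one fixed Gaussian *reference law*, marked by the subscript 0. In it, $X\sim\mathcal N(0,I)$ is independent of the states, and

$$A_k=(X_k,Z_k),\quad J_k=T_k+\mathcal N(0,E_k),\quad \Sigma_k=\operatorname{Cov}_0(A_k|A_{\bar k}J_{\bar k}),\quad V_k=A_k+\mathcal N(0,\Sigma_k).\tag{4}$$

Informally, $V_k$ is what transmitter $\bar k$ must know about transmitter $k$ once it has met its sensing target. Let $\mathcal P(D_1,D_2)$ be the set of nonnegative pairs such that, for $k\in\{1,2\}$,

$$R_k\le\Delta_k+I_0(X_k;Y|A_{\bar k}V_k),\tag{5a}$$
$$R_1+R_2\le I_0(X;Y),\tag{5b}$$
$$R_1+R_2\le\Delta_1+\Delta_2+I_0(X;Y|V),\tag{5c}$$
$$R_1+R_2\le\Delta_k+I_0(X_{\bar k};Y)+I_0(X_kV_k;Y|A_{\bar k}).\tag{5d}$$

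Each mutual information is an explicit log-determinant. Below, $c$ is an absolute constant.

### A. Inner Bound

The scheme has four ingredients.

1. Each transmitter chooses its input to satisfy linear equations in hashes of that input and of its past observations. From these equations, the other transmitter recovers what it needs for sensing.
2. Both transmitters apply the same hashes to integer vectors whose *sum* is nearly determined at the receiver. The receiver learns the sum of the right-hand sides without decoding either vector.
3. A cancellation layer lets one transmitter use its own echo to neutralize the other's sensing information at the receiver.
4. The right-hand sides act as a link from a virtual relay that both transmitters simulate. Noisy network coding over the resulting network carries the messages.

**Theorem 1.** Let $0<\delta\le\min\{\Delta_1,\Delta_2,1\}$ and $g=cm\log(2m/\delta)$. If $(R_1,R_2)\in\mathcal P(D_1,D_2)$, then $((R_1-g)^+,(R_2-g)^+)\in\mathcal C(D_1,D_2)$.

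*Proof:* See Appendix B.

### B. Outer Bound

The converse reveals $V_1$, $V_2$, or both to the receiver. Each transmitter can estimate these variables to within their noise level, which limits how much they can disclose.

**Theorem 2.** If $\min\{\Delta_1,\Delta_2\}<0$, then $\mathcal C(D_1,D_2)$ is empty. Otherwise, with $g'=cm\log(2m)$, every $(R_1,R_2)\in\mathcal C(D_1,D_2)$ satisfies $((R_1-g')^+,(R_2-g')^+)\in\mathcal P(D_1,D_2)$.

*Proof:* See Appendix C.

**Corollary 1.** If both slacks are at least $\delta\in(0,1]$, then $\mathcal C(D_1,D_2)$ and $\mathcal P(D_1,D_2)$ agree to within $cm\log(2m/\delta)$ bits per user. For single-antenna transmitters with one bit of slack, the gap is an absolute constant.

**Remark 2.** Inequalities (5a)–(5c) have the form of Willems's region for conferencing encoders [19], with the slacks as conferencing rates. Inequality (5d) has no counterpart there. It accounts for sensing information that the receiver can neither avoid nor cancel.

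**Remark 3.** Doubling $E_{\bar k}$ lowers $r_k$ to at most $(r_k-\frac12)^+$. Hence, if $C_1,C_2\ge\frac12$, the gap is $O(m\log 2m)$ for all distortion pairs that lie 3 dB inside the feasible set.

## IV. Examples

The proofs are in Appendix D.

### A. The Previous Bounds Have Unbounded Gaps

**Example 1.** Let $S_0,S_1,S_2$ be independent standard scalars, and let

$$Y=a(X_1+X_2)+S_0,\qquad Z_{\bar k}=aX_k+S_{\bar k},\qquad S_{T_{\bar k}}=S_k.$$

For $r\ge1$, take $\frac12\log(1+a^2)=3r$ and $D_1=D_2=D=2^{-2r}$. The bounds of [1] are evaluated with the same power and distortion constraints.

| | Largest sum rate |
|---|---|
| Inner bound of [1], any auxiliaries | at most $r+1$ |
| Capacity, by Corollary 1 | $2r+O(1)$ |
| Outer bound of [1] | at least $3r$ |

The transmitters exchange $2r$ bits of sensing information. With alignment, this costs the receiver only $r$ bits.

### B. Correlation Can Remove the Cost of Sensing

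**Example 2.** In Example 1, give the receiver a second antenna that observes $Y'=S_1+S_2+\mathcal N(0,D)$. This antenna sees neither input. Yet the sum capacity rises to $3r+O(1)$, which is its value without any sensing constraint.

### C. The Slack Condition Cannot Be Dropped

**Example 3.** With the same three states, let $Y=aX_1+S_0$ with $a\ge1$, $Z_2=X_1+S_2$ and $Z_1=S_1$. Let $S_{T_1}=0$, $S_{T_2}=S_1$ and $D_2=\frac12$. Both slacks are zero. The polygon allows $R_1=\log a-O(1)$, but no positive $R_1$ is achievable.

## V. Conclusion

We have determined the capacity-distortion region of multiple-access ISAC with additive Gaussian states to within a gap that depends only on the number of transmitter antennas and the slack. The constant $c$ has not been optimized. The zero-slack boundary, multiplicative echoes, and general discrete channels are not settled here.

## Appendix A: Preliminary Lemmas

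**Lemma 1.** Let $\alpha,\beta,\gamma$ be linear images of a Gaussian vector with covariance $K$. Replacing $K$ by $K'$, where $\lambda^{-1}K\preceq K'\preceq\lambda K$, changes $I(\alpha;\beta|\gamma)$ by at most $(\dim\alpha)\log\lambda$.

*Proof:* A conditional covariance is the least error matrix of a linear predictor. It is therefore monotone and homogeneous in $K$. Apply this to $\operatorname{Cov}(\alpha|\gamma)$ and $\operatorname{Cov}(\alpha|\beta\gamma)$. ∎

**Lemma 2.**

(i) $I_0(A_1;A_2|V_k)\le m$.

(ii) Suppose that $X$ is independent of the current state, $\mathbb E[XX^{\mathsf T}]\preceq2I$, and $\hat T$ estimates $T_{\bar k}$ with error matrix at most $2E_{\bar k}$. Then a fixed linear function of $(A_{\bar k},\hat T)$ estimates $A_k$ with error matrix at most $4\Sigma_k$. The same holds for time averages.

*Proof:* (i) We have $\operatorname{Cov}_0(A_k|V_k)\preceq\Sigma_k$. Since $\operatorname{Cov}_0(A_k|A_{\bar k})\succeq\Sigma_k$, we also have $\operatorname{Cov}_0(A_k|V_kA_{\bar k})\succeq\Sigma_k/2$. Finally, $\dim A_k\le2m$.

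(ii) Let $M_1A_{\bar k}+M_2J_{\bar k}$ be the optimal predictor of $A_k$ under the reference law. Put $\xi=A_k-M_1A_{\bar k}-M_2T_{\bar k}$, which is a linear function of $X$ and the state. Then
$$\Sigma_k=\operatorname{Cov}_0(\xi)+M_2E_{\bar k}M_2^{\mathsf T}.$$
Using $\hat T$ in place of $J_{\bar k}$ gives the error $\xi+M_2(T_{\bar k}-\hat T)$. Its second moment is at most $4\operatorname{Cov}_0(\xi)+4M_2E_{\bar k}M_2^{\mathsf T}$. ∎

The next lemma supplies the additive structure of the code.

**Lemma 3.** Let $\alpha,\beta,\Psi$ be jointly Gaussian with $\operatorname{Cov}(\alpha,\beta|\Psi)\succ0$, and let $d=\dim\alpha+\dim\beta$. The vector $\beta$ may be empty. Put
$$[M_\alpha\ M_\beta]=\operatorname{Cov}(\alpha,\beta|\Psi)^{-1/2},\qquad f=\lfloor M_\alpha\alpha\rfloor,\qquad g=\lfloor M_\beta\beta\rfloor .$$
Then $f$ and $g$ have finite entropy, and each of
$$H(f+g|\Psi),\qquad I(\alpha;\beta\Psi|f),\qquad I(\beta;\alpha\Psi|g),\qquad I(\alpha\beta;\Psi|f+g)$$
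is $O(d)$. Consequently, if $\gamma$ consists of a function of $\alpha$ and a function of $(\beta,\Psi)$, then

$$H(f|\gamma)\ge I(\alpha;\beta\Psi|\gamma)-O(d),\tag{6}$$

and symmetrically for $g$.

*Proof:* Integer vectors with finite variance have finite entropy. Each coordinate of $f+g$ is within 2 of a variable with unit conditional variance given $\Psi$. This bounds $H(f+g|\Psi)$.

For the other three quantities, let $\xi,W$ be jointly Gaussian with $K=\operatorname{Cov}(\xi|W)\succ0$. Suppose that a function $q$ of $\xi$ determines a point $\hat\xi$ with $\|K^{-1/2}(\xi-\hat\xi)\|^2\le4d$. Then
$$I(\xi;W|q)\le\mathbb E\,D(P_{W|\xi}\|P_{W|\hat\xi})=\tfrac{\log e}{2}\,\mathbb E\big[(\xi-\hat\xi)^{\mathsf T}(K^{-1}-\operatorname{Cov}(\xi)^{-1})(\xi-\hat\xi)\big]\le2d\log e.$$
Apply this with $(\xi,q)=(\alpha,f)$, $(\beta,g)$ and $((\alpha,\beta),f+g)$, taking any point of the quantization cell as $\hat\xi$. In the first case, $M_\alpha^{\mathsf T}M_\alpha=\operatorname{Cov}(\alpha|\beta\Psi)^{-1}$, and the second case is symmetric.

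Finally, (6) follows from $I(\alpha;\beta\Psi|\gamma)\le H(f|\gamma)+I(\alpha;\beta\Psi|f)$. ∎

A *hash of rate $\rho$* is a uniformly random matrix over $\mathbb F_p$ with $\lfloor n\rho/\log p\rfloor$ rows. We write $\rho(\mathcal S)=\sum_{i\in\mathcal S}\rho_i$.

**Lemma 4** (cf. [15]). Let $(\xi_1,\dots,\xi_J,W)$ be i.i.d. over $n$ symbols, with each $\xi_i$ a vector over $\mathbb F_p$. Apply independent hashes of rates $\rho_i$ to the sequences $\xi_i^n$.

(i) If $\rho(\mathcal S)<H(\xi_{\mathcal S}|W)$ for all nonempty $\mathcal S$, the hash values are asymptotically uniform and independent of $W^n$, in expected total variation.

(ii) Suppose that every $\xi_i$ is a function of $\xi_1$, and that $\rho(\mathcal S^c)>H(\xi_1|W\xi_{\mathcal S})$ for all $\mathcal S\not\ni1$. Then $\xi_1^n$ can be recovered from $W^n$ and the hash values with vanishing error probability.

*Proof:* Two tuples that agree exactly on $\mathcal S$ have equal hash values with probability $2^{-n\rho(\mathcal S^c)+O(1)}$.

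For (i), discard the tuples that are atypical given $W^n$. Two conditionally independent draws then agree on $\mathcal S$ with probability at most $2^{-nH(\xi_{\mathcal S}|W)+o(n)}$. The hash values thus have collision probability at most $1+o(1)$ times that of the uniform law, and Cauchy–Schwarz applies.

For (ii), at most $2^{nH(\xi_1|W\xi_{\mathcal S})+o(n)}$ typical competitors agree with the true tuple on $\mathcal S$. Apply the union bound. ∎

## Appendix B: Proof of Theorem 1

Write $u\lesssim v$ if $u\le v+O(m\log(2m/\delta))$ with an absolute implied constant. Let $\bar R_k$ be the right side of (5a), and let $\bar R$ be the least of the right sides of (5b)–(5d). Put $I_k=I_0(X_k;Y)$. Quantities without the subscript 0 refer to the following Gaussian law.

### A. Auxiliary Random Variables

Let $\eta=c_0\delta/m^2$ for a small absolute constant $c_0$, and let $Q_k^*$ attain $C_k$. Put

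$$\Gamma_k=\operatorname{Cov}_0(X_k|A_{\bar k}J_{\bar k}),\qquad\Lambda_k=\big(\Gamma_k^{-1}+\operatorname{Cov}_0(X_k|Y)^{-1}\big)^{-1}.$$

Then $\Lambda_k\preceq\Gamma_k\preceq I$. Transmitter $k$ holds four independent Gaussian vectors:

- A public layer $U_k\sim\mathcal N(0,Q_k)$, where $Q_k=(1-4m\eta)Q_k^*+\eta I$.
- A standard message layer $P_k=(P_k',P_k'')$. Here $P_k'$ has the dimension of $X_k$, and $P_k''$ is a scalar.
- A standard cancellation layer $N_k=(N_k',N_k'')$ of the same shape.
- An independent copy $\hat N_k$ of $N_{\bar k}$, which is not part of the channel input.

For parameters $\theta_k\in[0,1]$ to be chosen later, set

$$\begin{aligned}X_k&=U_k+(\eta\Gamma_k)^{1/2}P_k'+(\eta\theta_k\Lambda_k)^{1/2}N_k',\\ V_k&=A_k+\mathcal N(0,\Sigma_k/\eta),\\ F_k&=\gamma_k(P_k''+\sqrt{\theta_k}N_k'')+\mathcal N(0,1),\qquad\tfrac12\log(1+2\gamma_k^2)=\Delta_k-\delta.\end{aligned}\tag{7}$$

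Then $\mathbb E\|X_k\|^2<1$ and $\eta I\preceq Q_k\preceq\operatorname{Cov}(X_k)\preceq I$. The description $F_k$ uses the slack for conferencing. A further description $L_k$, used for sensing, is given in Lemma 5. Define

$$\hat U_k=(U_k,\hat N_k),\qquad B_k=(\hat U_k,V_k,F_k),$$
$$\Omega_k^-=(\hat U_k,P_k,N_k,Z_k),\qquad\Omega_k=(\Omega_k^-,V_k,F_k,L_k),$$
$$\tilde N=(N_1-\hat N_2,\,N_2-\hat N_1),\qquad\Pi=(P_1,P_2,\tilde N),\qquad\Psi=(Y,\Pi),\qquad\Xi=(\Pi,\hat N_1,\hat N_2).$$

Here $\Omega_k$ is everything transmitter $k$ knows, and $B_k$ is a part that the other transmitter will decode. The receiver will work with $\Psi$.

We use two facts repeatedly. First, given $\Xi$, the variables $(U_1,U_2,Y,Z_1,Z_2,V)$ form a shifted copy of the reference system, with covariances changed by a factor of at most $1/\eta$. Lemma 1 therefore applies to them. Second, $\Omega_1-A_1-A_2-\Omega_2$ is a Markov chain, also given $V_k$. Lemmas 1 and 2(i) then give

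$$I(\Omega_1;\Omega_2|V_k)\lesssim0,\qquad k\in\{1,2\}.\tag{8}$$

**Lemma 5.** For small $c_0$, one can choose $L_k$ as a linear function of $A_k$ plus Gaussian noise so that $\operatorname{Cov}(T_{\bar k}|\Omega_{\bar k}\hat U_kL_k)\prec E_{\bar k}$ and

$$I(V_kF_kL_k;\Omega_k^-|\hat U_k\Omega_{\bar k})<I(\hat U_k;\Omega_{\bar k}).\tag{9}$$

*Proof:* Take $k=1$. Write $T_2=\Phi S_2+T^\perp$, with $T^\perp$ independent of $S_2$. Choose coordinates in which $E_2=I$ and $\operatorname{Cov}(T^\perp)=\operatorname{diag}(\lambda_i)$. At most $m$ of the $\lambda_i$ are nonzero.

Under the reference law, $Z_2$ estimates $G_1X_1$, and $\Phi Z_2-J_2$ estimates $\Phi G_1X_1$. Hence
$$G_1\Gamma_1G_1^{\mathsf T}\preceq\operatorname{Cov}(S_2),\qquad\Phi G_1\Gamma_1(\Phi G_1)^{\mathsf T}\preceq\operatorname{diag}(\lambda_i+1).$$
Since $\operatorname{Cov}(X_1-U_1)\preceq2\eta\Gamma_1$, the first inequality gives
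$$I(\hat U_1;\Omega_2)=I(X_1;Z_2)-I(X_1;Z_2|U_1)\ge C_1-O(m^2\eta).$$
The second shows that $\Phi(Z_2-G_1U_1)$ estimates $T_2$ with error matrix at most $\operatorname{diag}(\lambda_i')$, where $\lambda_i'=\lambda_i+2\eta(\lambda_i+1)$.

By (1), $T_2=\alpha(A_1)+\beta(A_2)$ for linear maps $\alpha,\beta$. Set
$$L_1=\operatorname{diag}(\mu_i)\,\alpha(A_1)+\mathcal N(0,I),\qquad\mu_i^2=(1+\eta-1/\lambda_i')^+.$$
This lowers the error matrix to at most $I/(1+\eta)$.

Now expand the left side of (9) by the chain rule in the order $L_1,V_1,F_1$.

- The first term is at most $\frac12\sum_i(\log((1+\eta)\lambda_i'))^+\le r_1+O(m\eta)$.
- By Lemma 2(ii), the second is at most $m\log(1+4\eta)$.
- The third is at most $\Delta_1-\delta$.

The total is at most $C_1-\delta+O(m\eta)$, which proves (9). ∎

### B. Additive Pairs

Apply Lemma 3, with the above $\Psi$, to the choices of $(\alpha,\beta)$ in Table I. In each case the conditional covariance is nonsingular and $d=O(m)$.

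**Table I**

| Pair | $\mathsf a^k$ | $\mathsf a^0$ | $\mathsf c^k$ | $\mathsf d^k$ | $\mathsf d^0$ | $\mathsf e^k$ |
|---|---|---|---|---|---|---|
| $\alpha$ | $\hat U_k$ | $\hat U_1$ | $B_k$ | $B_k$ | $B_1$ | $(\hat U_k,Z_k)$ |
| $\beta$ | empty | $\hat U_2$ | $\hat U_{\bar k}$ | empty | $B_2$ | $B_{\bar k}$ |

A subscript names the transmitter that holds a component, and the subscript $+$ denotes the sum of the components. For example, $\mathsf c^{\bar k}_k$ is a function of $\hat U_k$. Define

$$x_k=I(B_k;\Psi|V_k\hat N_k),\qquad y_k=I(B_k;\Psi|B_{\bar k}),$$
$$z_k=I(B_k;\Psi|\Omega_{\bar k}\hat N_k),\qquad\omega_k=I(U_k;\Psi B_{\bar k}|\hat N_k).$$

**Lemma 6.**

(a) $H(\mathsf a_k^k|\hat N_k)\gtrsim I_k$, $\quad H(\mathsf a_k^0|\hat N_k)\gtrsim I_0(X_k;Y|X_{\bar k})$, $\quad H(\mathsf c_k^{\bar k}|\hat N_k)\gtrsim\omega_k$.

(b) $H(\mathsf d_k^k|\Omega_{\bar k}\hat N_k)\gtrsim x_k$, $\quad H(\mathsf d_k^0|\Omega_{\bar k})\gtrsim y_k$, $\quad H(\mathsf e_k^{\bar k}|\Omega_{\bar k}\hat N_k)\gtrsim z_k$.

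*Proof:* (a) By (6), the three entropies are $\gtrsim I(U_k;Y|P_1P_2)$, $I(U_k;Y|U_{\bar k}\Xi)$ and $\omega_k$, respectively. For the first, note that
$$\operatorname{Cov}(U_k|YP_1P_2)\preceq2\operatorname{Cov}(X_k|Y)+2\Lambda_k\preceq4\operatorname{Cov}_0(X_k|Y),$$
and that $Q_k\succeq\eta I$. For the second, use Lemma 1.

(b) By (8), the first two entropies are $\gtrsim H(\mathsf d_k^k|V_k\hat N_k)$ and $H(\mathsf d_k^0|B_{\bar k})$. Now apply (6). For the third, conditioning on $(\Omega_{\bar k},\hat N_k)$ is equivalent to conditioning on $(\hat N_k,\hat U_{\bar k},Z_{\bar k},P_{\bar k},N_{\bar k}-\hat N_k)$. This has the form required in (6). ∎

**Lemma 7.**

(a) $x_k+y_{\bar k}\gtrsim\Delta_1+\Delta_2+I_0(X;Y|V)$.

(b) $\omega_k\gtrsim I_0(X_k;Y|X_{\bar k})$ and $z_k\gtrsim\Delta_k+I_0(X_kV_k;Y|A_{\bar k})$.

(c) If $\theta_{\bar k}=0$, then $y_k\lesssim\min\{\omega_k,z_k\}$.

(d) If $\theta_k=1$, then $x_k\lesssim I_k$.

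*Proof:* The descriptions $F_k$ and the last coordinates of the standard vectors are independent of all other variables. Also, $I(F_k;\Pi|\hat N_{\bar k})\ge\frac12\log(1+\gamma_k^2)\gtrsim\Delta_k$.

(a) The chain rule gives
$$x_k+y_{\bar k}=I(B_1B_2;\Psi|V_k\hat N_k)\ge I(F_1F_2;\Pi|\hat N_1\hat N_2)+I(U_1U_2;Y|V\Xi).$$
Apply Lemma 1 to the last term.

(b) Apply Lemma 1 to
$$\omega_k\ge I(U_k;Y|U_{\bar k}\Xi),\qquad z_k\ge I(F_k;\Pi|\hat N_{\bar k})+I(U_kV_k;Y|U_{\bar k}Z_{\bar k}\Xi).$$

(c) Write $y_k=I(\hat N_k;\Psi|B_{\bar k})+y_k'$, where $y_k'=I(B_k;\Psi|B_{\bar k}\hat N_k)$. If $\theta_{\bar k}=0$, the first term equals $I(\hat N_k;N_{\bar k}-\hat N_k)\le(m+1)/2$. By (8), $y_k'\lesssim z_k$. Next, (8) and (9) give
$$\begin{aligned}I(V_kF_k;\Psi|B_{\bar k}\hat U_k)&\le I(V_kF_k;\Omega_k^-|B_{\bar k}\hat U_k)\lesssim I(V_kF_k;\Omega_k^-|\Omega_{\bar k}\hat U_k)\\&\le I(\hat U_k;\Omega_{\bar k})\lesssim I(\hat U_k;B_{\bar k})=I(U_k;B_{\bar k}|\hat N_k).\end{aligned}$$
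Adding $I(U_k;\Psi|B_{\bar k}\hat N_k)$ to both ends yields $y_k'\lesssim\omega_k$.

(d) Given $(X,\Pi,\hat N_k)$, the pair $(Y,V_k)$ is independent of $(U_k,F_k)$. Hence
$$x_k\le I(U_k;X_k|\Pi)+I(F_k;\Pi)-I(U_k;V_k).$$
At $\theta_k=1$, the first term is $\lesssim-\frac12\log\det\Lambda_k$, and the second is at most 1. The $X_k$-part of $V_k$ is $U_k$ plus independent noise of covariance at most $3\Gamma_k/\eta$. So $I(U_k;V_k)\gtrsim-\frac12\log\det\Gamma_k$. Therefore
$$x_k\lesssim\tfrac12\log\det\big(I+\Gamma_k\operatorname{Cov}_0(X_k|Y)^{-1}\big)\le I_k+m/2.\qquad∎$$

**Lemma 8.** $I(P_1P_2;Y\mathsf d^0_+\tilde N)\gtrsim\Delta_1+\Delta_2+I_0(X;Y|V)$ and $I(P_k;Y\mathsf e^{\bar k}_+\tilde NP_{\bar k})\gtrsim\bar R_k$.

*Proof:* By the bound on $I(\alpha\beta;\Psi|f+g)$ in Lemma 3, we may replace each sum by its underlying $(\alpha,\beta)$ at a cost of $O(m)$. Together with $\tilde N$, this reveals $U_1,U_2,N_1,N_2$.

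Let $\mathcal J$ be the Fisher information matrix of $(Y,V)$ about $X$ under the reference law, and let $\Gamma=\operatorname{diag}(\Gamma_1,\Gamma_2)$. The first quantity is then
$$\gtrsim\sum_k\tfrac12\log(1+\gamma_k^2)+\tfrac12\log\det(I+\eta^2\Gamma\mathcal J).$$
The $X$-parts of $V$ show that $\operatorname{Cov}_0(X|V)\preceq\Gamma\preceq I$. Consequently,
$$I_0(X;Y|V)\le\tfrac12\log\det\big(\Gamma(I+\mathcal J)\big)\le\tfrac12\log\det(I+\Gamma\mathcal J).$$
This proves the first claim. The second follows in the same way, using $\Gamma_k$ and the Fisher information of $(Y,Z_{\bar k},V_k)$ about $X_k$ given $X_{\bar k}$. ∎

### C. Rate Allocation

The map sending each $\theta_k$ to $\theta_k+x_k-I_k$, clipped to $[0,1]$, is continuous on $[0,1]^2$. Choose $(\theta_1,\theta_2)$ to be a fixed point, which exists by Brouwer's theorem. Put $\rho_k=\min\{x_k,I_k\}$.

At the fixed point, $x_k\le I_k$ if $\theta_k<1$, and $x_k\ge I_k$ if $\theta_k>0$. With Lemma 7(d), this gives $x_k\lesssim\rho_k$. It also shows that either $\theta_k=0$ or $\rho_k=I_k$. We claim that

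$$\bar R-\rho_{\bar k}\lesssim\min\{y_k,\omega_k,z_k\}.\tag{10}$$

The bound by $y_k$ follows from (5c) and Lemma 7(a). If $\theta_{\bar k}=0$, the other two follow from Lemma 7(c). If $\rho_{\bar k}=I_{\bar k}$, they follow from (5b), (5d) and Lemma 7(b).

Since $\bar R\le I_0(X;Y)$, we can split
$$(\bar R-\rho_1-\rho_2)^+=\rho_1'+\rho_2'+\rho_0$$
into nonnegative parts satisfying
$$\rho_k+\rho_k'\le I_k,\qquad\rho_0\le I_0(X;Y)-I_1-I_2.$$

For a small $\zeta>0$, define one more pair $\nu^k$, with components
$$\nu^k_k=\lfloor N_k/\zeta\rfloor,\qquad\nu^k_{\bar k}=-\lfloor\hat N_{\bar k}/\zeta\rfloor.$$
The scheme uses the classes of equations in Table II, where $j$ is a block index and $\epsilon>0$ is small.

**Table II**

| Class | Rate | Block $j$ | Block $j-1$ | Block $j-2$ |
|---|---|---|---|---|
| solo $k$ | $\rho_k$ | $\mathsf a^k$ | | $\mathsf d^k$ |
| relayed $k$ | $\rho_k'$ | $\mathsf a^k$ | $\mathsf c^k$ | $\mathsf d^0$ |
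| shared | $\rho_0$ | $\mathsf a^0$ | | $\mathsf d^0$ |
| cancel $k$ | $H(\nu^k_k)-\epsilon$ | $\nu^k$ | | $(\mathsf e^k,\nu^k)$ |

In each class, a transmitter's latest component is its *control*. Its component from block $j-2$ is its *payload*. The *public classes* of transmitter $k$ are solo $k$, relayed 1, relayed 2, shared, and cancel $\bar k$. In these classes its controls are functions of $\hat U_k$, and all its components are functions of $B_k$.

Lower each of $\rho_1,\rho_2,\rho_1',\rho_2',\rho_0$ by a sufficiently large absolute multiple of $m\log(2m/\delta)$, and delete the classes whose rates are no longer positive. The remaining solo, relayed and shared classes have total rate $\gtrsim\bar R$. Moreover, every nonempty set $\mathcal S$ of public classes of transmitter $k$ satisfies

$$\rho(\mathcal S)<H(\text{controls in }\mathcal S),\qquad\rho(\mathcal S)\le H(\text{payloads in }\mathcal S\,|\,\Omega_{\bar k}).\tag{11}$$

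To see this, suppose first that $\mathcal S$ omits cancel $\bar k$. The following table bounds $\rho(\mathcal S)$ in terms of the rates before lowering.

| Condition | Contents of $\mathcal S$ | Bound on $\rho(\mathcal S)$ | Variable used |
|---|---|---|---|
| control | only solo $k$, relayed $k$ | $I_k$ | $\mathsf a^k_k$ |
| control | shared, but not relayed $\bar k$ | $I_0(X_k;Y\mid X_{\bar k})$ | $\mathsf a^0_k$ |
| control | relayed $\bar k$ | $\bar R-\rho_{\bar k}\lesssim\omega_k$ | $\mathsf c^{\bar k}_k$ |
| payload | only solo $k$ | $x_k$ | $\mathsf d^k_k$ |
| payload | a relayed or shared class | $\bar R-\rho_{\bar k}\lesssim y_k$ | $\mathsf d^0_k$ |

Each row gives (11) by Lemma 6.

Now add cancel $\bar k$ to $\mathcal S$. Its rate is paid for by $\nu^{\bar k}_k$, which is a function of $\hat N_k$ and is independent of $\Omega_{\bar k}$. The remaining entropies must then be conditioned on $\hat N_k$. Lemma 6 already does this in the first four rows. In the last row, use $\mathsf e^{\bar k}_k$ and the bound by $z_k$ in (10).

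### D. The Coding Scheme

*1) Quantization.* Put $\pi_k=\lfloor P_k/\zeta\rfloor$ and $\psi=(Y,\pi_1,\pi_2,\nu^1_+,\nu^2_+)$. The variable $\psi$ determines $\Psi$ to within $O(\zeta)$. Mutual information is lower semicontinuous, so for small $\zeta$, Lemma 3 gives

$$H(\mathsf s_+|\psi)\lesssim0\quad\text{for every pair }\mathsf s\text{ in Table I}.\tag{12}$$

For the same reason, Lemma 8 remains valid with $P_k$ replaced by $\pi_k$ and $\tilde N$ by $\nu_+=(\nu_+^1,\nu_+^2)$. Also,

$$H(\nu^k_+)-H(\nu^k_k)=O(m),\tag{13}$$

because every coordinate of either vector has entropy $\log(1/\zeta)+O(1)$.

Next, reduce all these integer vectors modulo a large prime $p$, and define the cancel rates from the reduced variables. This preserves sums. It changes each entropy by an arbitrarily small amount, so (11)–(13) still hold.

Choose a finite-valued function $v_k$ of $(B_k,L_k)$ that determines all components of transmitter $k$ that are functions of $B_k$. Then choose a finite-valued function $u_k$ of $\hat U_k$ that determines its public controls. Call $\mathsf r_k=(u_k,v_k)$ the *record*, and regard it as a vector over $\mathbb F_p$.

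For $v_k$ fine enough, and then $u_k$ fine enough, Lemma 5 gives two properties. The estimate $\mathbb E[T_{\bar k}|\Omega_{\bar k}\mathsf r_k]$ has error matrix $\prec E_{\bar k}$, and for small $\epsilon$,

$$H(\mathsf r_k|\Omega_{\bar k})<H(u_k)+H(v_k|\Omega_k^-)-2\epsilon.\tag{14}$$

Indeed, as $u_k$ is refined, $H(\mathsf r_k|\Omega_{\bar k})-H(u_k)-H(v_k|\Omega_k^-)$ tends to $I(v_k;\Omega_k^-|\hat U_k\Omega_{\bar k})-I(\hat U_k;\Omega_{\bar k})$. This limit is negative by (9).

*2) Codebook generation.* A *frame* consists of $b$ blocks of $n$ symbols. For each class, each $j\in\{3,\dots,b\}$, and each entry in that row of Table II, draw an independent hash of the class's rate. Every transmitter with a component in the row is assigned the equation

$$\sum_{\text{entries}}\text{hash}(\text{its component in the indicated block})=t,$$

with its own right-hand side $t$. *The two transmitters use the same matrices.*

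Transmitter $k$ has two more kinds of equation, again with independent hashes.

- *Fill*, for $j\ge3$: $\text{hash}(u_k(j))+\text{hash}(\mathsf r_k(j-2))=t$. Its rate brings the total of the fill and the public classes to $H(u_k)-\epsilon$. This rate is positive for small $\epsilon$, by (11).
- *Parity*, for all $j$: $\text{hash}(\mathsf r_k(j))=t$, at rate $H(v_k|\Omega_k^-)-\epsilon$.

Let $\tau$ collect the right-hand sides of the solo, relayed and shared equations. Let $\sigma$ collect all the others. For now, take $\tau$ and $\sigma$ uniform, and $\pi_1^{nb},\pi_2^{nb}$ i.i.d., all mutually independent. Both transmitters know $\tau$ and $\sigma$. The receiver knows $\sigma$.

*3) Encoding.* In block $j$, transmitter $k$ proceeds as follows.

1. It draws $\hat U_k^n$ from its i.i.d. law, conditioned on the fill equation and on the public equations whose control lies in block $j$.
2. It draws $N_k^n$ conditioned on its cancel $k$ equation, and $P_k^n$ conditioned on $\pi_k^n$.
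3. It sends $X_k^n$ as in (7), or zero if the energy would exceed $n$.
4. After the block, it draws $(V_k,F_k,L_k)^n$ given $\Omega_k^-$, conditioned on the parity equation.

All other terms in these equations come from its own earlier blocks, so the encoder is strictly causal. If a conditioning event has probability zero, the draw is arbitrary. After the frame, the last two records are sent directly over the link to the other transmitter, in extra channel uses.

*4) Decoding and state estimation.* Transmitter $\bar k$ decodes the remaining records backward. It then estimates $T_{\bar k}$ symbolwise by $\mathbb E[T_{\bar k}|\Omega_{\bar k}\mathsf r_k]$. It replaces a block of estimates by zero if their energy exceeds $n(1+\operatorname{tr}\operatorname{Cov}(T_{\bar k}))$.

### E. Error Analysis at the Transmitters

Define the *ideal law* by drawing all symbols i.i.d. and letting the equations define their right-hand sides.

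Each right-hand side is used in exactly one draw. By (11) and Lemma 4(i), the hash values constrained in any draw are nearly uniform and independent of the past. Replace the finitely many draws one at a time. This shows that the actual and ideal laws of a frame are within $o(1)$ in total variation as $n\to\infty$. We may therefore work under the ideal law.

Suppose that the records of blocks $j+1$ and $j+2$ are known. The equations of index $j+2$ then reveal the hashes of the payloads of block $j$. The fill and parity equations reveal a hash of the whole record. For any set $\mathcal S$ of public classes, the hashes outside $\mathcal S$ have total rate
$$H(u_k)+H(v_k|\Omega_k^-)-2\epsilon-\rho(\mathcal S)>H(\mathsf r_k\,|\,\Omega_{\bar k},\text{payloads in }\mathcal S),$$
by (11) and (14). Lemma 4(ii) shows that all records are decoded with probability $1-o(1)$. Fix hash matrices for which both conclusions hold.

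### F. Analysis at the Receiver

Regard a frame as one use of a memoryless network with a destination and three other nodes.

| Node | Input | Output |
|---|---|---|
| $k\in\{1,2\}$ | $\pi_k^{nb}$ | $(\mathsf e^k_+)^{nb}$ |
| $0$ | $\tau$ | $(\mathsf d^0_+)^{nb}$ |
| destination | none | $(Y^{nb},\sigma)$ |

After decoding the records, transmitter $k$ knows the outputs of nodes $k$ and $0$. Both transmitters can therefore simulate node 0.

We use noisy network coding [16, Thm. 1 and Sec. III] without output compression. Consider a finite memoryless network with independent inputs $\mathsf X_i$, outputs $\mathsf Y_i$ and destination output $\mathsf Y_d$. A rate tuple is achievable if

$$R(\mathcal S)<I\big(\mathsf X_{\mathcal S};\mathsf Y_{\mathcal S^c}\mathsf Y_d\,\big|\,\mathsf X_{\mathcal S^c}\big)-H\big(\mathsf Y_{\mathcal S}\,\big|\,\mathsf X_{\mathcal S}\mathsf X_{\mathcal S^c}\mathsf Y_{\mathcal S^c}\mathsf Y_d\big)\tag{15}$$

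for every set $\mathcal S$ of non-destination nodes that contains a node of positive rate. A continuous destination output is covered by quantizing it finely.

All finite alphabets in a frame have size $2^{O(nb)}$. Passing between the actual and ideal laws therefore changes their conditional entropies by $o(n)$.

The two cancel $k$ equations of index $j\ge3$ add up to
$$\text{hash}(\nu^k_+(j))+\text{hash}\big(\mathsf e^k_+(j-2),\nu^k_+(j-2)\big),$$
and the value of this sum is determined by $\sigma$. By (12), the second term has conditional entropy $\lesssim0$ per symbol given $\psi(j-2)$. The first term is nearly uniform, so by (13) it leaves $O(m)$ bits per symbol of $\nu_+^k(j)$ unresolved. Hence

$$\tfrac1nH\big(\nu_+(j)\,\big|\,\psi(1),\dots,\psi(j-1),\sigma\big)\lesssim0.\tag{16}$$

The first two blocks are negligible for large $b$.

By (12), (16) and the chain rule, all the sums $\mathsf s_+^{nb}$ have conditional entropy $\lesssim0$ per symbol given $(Y^{nb},\pi_1^{nb},\pi_2^{nb},\sigma)$. In particular, the subtracted term in (15) is $\lesssim0$ per symbol. It remains to bound the first term.

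*Cuts containing node 0.* For each solo, relayed or shared class and each $j$, add the right-hand sides of the participating transmitters. The results are uniform and have total rate $\gtrsim\bar R$. Because the matrices are shared, they are functions of the sums $\mathsf s_+^{nb}$. Thus
$$\tfrac1{nb}I(\tau;Y^{nb}|\pi_1^{nb}\pi_2^{nb}\sigma)\gtrsim\bar R,$$
and this lower-bounds the first term of (15).

*Cuts $\mathcal S\subseteq\{1,2\}$.* Let $q=\mathsf d^0_+$ if $\mathcal S=\{1,2\}$, and $q=\mathsf e^{\bar k}_+$ if $\mathcal S=\{k\}$. In both cases $q$ is an output on the destination's side. Write $\pi_{\mathcal S^c}$ for the message layer outside $\mathcal S$, if there is one. Apply the chain rule in the order $\nu_+(1),\pi_{\mathcal S}(1),\nu_+(2),\pi_{\mathcal S}(2),\dots$ and use (16). This gives
$$\tfrac1{nb}H\big(\pi_{\mathcal S}^{nb}\,\big|\,Y^{nb}q^{nb}\pi_{\mathcal S^c}^{nb}\sigma\big)\lesssim H(\pi_{\mathcal S}|Yq\,\nu_+\pi_{\mathcal S^c}).$$
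The first term of (15) is therefore $\gtrsim I(\pi_{\mathcal S};Yq\,\nu_+\pi_{\mathcal S^c})$ per symbol. By Lemma 8, it is $\gtrsim\bar R$ for $\mathcal S=\{1,2\}$, and $\gtrsim\bar R_k$ for $\mathcal S=\{k\}$.

Hence (15) holds for the rates in Theorem 1 when $c$ is large enough. If both rates are zero, this outer code is not needed.

### G. Termination and Expected Distortion

The code of [16] runs in a fixed number of long blocks. Its inputs in a long block depend only on the messages and on outputs from earlier long blocks. Under its random codebook, those inputs are i.i.d. with the chosen law. So the frames in a long block are i.i.d. and have the law analyzed above.

After each long block, the transmitters exchange Slepian–Wolf parities to correct the records that were decoded wrongly. By Fano's inequality this takes $o(n)$ bits per frame. The probability that any error remains vanishes with the length of the long block. The simulation of the network is then exact with probability tending to one.

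These parities, and the last two records of each frame, use ordinary codes on the links of capacity $C_k\ge\delta$. They occupy a fraction $O(1/b)+o(1)$ of the channel uses, with an implied constant independent of $b$ and $n$. In these slots the receiver ignores its output and the estimates are zero. We let $b$ be large, then $n$, and then the length of the outer code.

The estimates have bounded energy, and the empirical power of $T_k$ is uniformly integrable. Closeness to the ideal law therefore gives an expected error matrix $\prec E_k$ per frame, and this margin absorbs the extra slots. By the law of large numbers over frames, the empirical error matrices are at most $E_k$ with probability tending to one.

Finally, fix a realization of all common and private randomness for which the messages are decoded and these distortion bounds hold with probability tending to one. Uniform integrability gives (2). The power constraint holds by construction. ∎

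## Appendix C: Converse Proof of Theorem 2

Fix a sequence of codes as in Definition 2. Let $M_k=(W_k,Z_k^n)$ and $W=(W_1,W_2)$. We omit terms of order $o(n)$.

### A. Feasibility

The Gaussian maximum-entropy bound gives

$$h(Z_{\bar k}^n)\le n\big(h(S_{\bar k})+C_k\big).\tag{17}$$

Choose coordinates with $E_2=I$ and $\operatorname{Cov}(T_2|S_2)=\operatorname{diag}(\lambda_i)$. Let $T'$ consist of the coordinates with $\lambda_i>1$. The distortion constraint gives $h(T'^n|M_2)\le nh(\mathcal N(0,I))$. The current state is independent of the past and of the current inputs, so $h(T'^nZ_2^n|W_2)\ge nh(T'S_2)$. Together with (17), these give
$$C_1\ge h(T'|S_2)-h(\mathcal N(0,I))=r_1.$$
The same argument gives $C_2\ge r_2$. This is the argument used for causal state communication in [8].

### B. Basic Estimates

Adjoin $V_{k,i}=A_{k,i}+\mathcal N(0,\Sigma_k)$ to the code, and put $h_k=h(\mathcal N(0,\Sigma_k))$. For disjoint subcollections $\alpha,\beta$ of $(X_1,X_2,Y,Z_1,Z_2,V_1,V_2)$,

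$$\textstyle\sum_ih(\alpha_i|\beta_i)\le n\big(h_0(\alpha|\beta)+m\big).\tag{18}$$

Indeed, the time-averaged second moment of $X$ is at most $2I$. Doubling the reference covariance of $X$ raises any joint entropy by between 0 and $m$.

If $\alpha$ contains no input, then conditioning on $X_i$ in each term of the chain rule gives

$$h(\alpha^n|W)\ge nh_0(\alpha|X).\tag{19}$$

Transmitter $k$ knows $A_k^n$, and transmitter $\bar k$ can estimate it as in Lemma 2(ii). Hence

$$h(V_k^n|M_l)\le n\big(h_k+O(m)\big),\qquad k,l\in\{1,2\}.\tag{20}$$

Finally,

$$h_0(V_k|XZ_{\bar k})-h_k\ge I_0(V_k;T_{\bar k}|XS_{\bar k})\ge r_k.\tag{21}$$

For the last step, write $T_{\bar k}=\alpha(A_k)+\beta(A_{\bar k})$ with linear $\alpha,\beta$. The estimate $\alpha(V_k)+\beta(A_{\bar k})$ has error matrix $\operatorname{Cov}_0(T_{\bar k}|A_{\bar k}J_{\bar k})\preceq E_{\bar k}$. Now project onto the coordinates with $\lambda_i>1$.

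### C. Rate Constraints

We take $k=1$. Fano's inequality starts each of the following bounds.

*Constraint (5a).* By (17)–(21),
$$\begin{aligned}nR_1&\le h(Z_2^n|W_2)+h(V_1^n|M_2)+h(Y^n|A_2^nV_1^n)-h(YZ_2V_1)^{(n)}\\&\le n\big[h(S_2)+C_1+h_1+h_0(Y|A_2V_1)-h_0(YZ_2V_1|X)+O(m)\big]\\&\le n\big[\Delta_1+I_0(X_1;Y|A_2V_1)+O(m)\big],\end{aligned}$$
where $h(YZ_2V_1)^{(n)}$ abbreviates $h(Y^nZ_2^nV_1^n|W)$.

*Constraint (5b).* Apply (18) and (19) to $h(Y^n)-h(Y^n|W)$.

*Constraint (5d).* We have
$$I(W;Y^n)=h(Y^n)+h(Z_2^n|Y^nW)+h(V_1^n|Z_2^nY^nW)-h(Y^nZ_2^nV_1^n|W).$$
Since $X_{2,i}$ is a function of $(W_2,Z_2^{i-1})$, the second term is at most $\sum_ih(Z_{2,i}|X_{2,i}Y_i)$. Therefore
$$R_1+R_2\le h_0(Y)+h_0(Z_2|X_2Y)+h_1-h_0(YZ_2V_1|X)+O(m).$$
Now use the identity
$$h_0(Y)+h_0(Z_2|X_2Y)=I_0(X_2;Y)+h_0(Z_2|X_2)+h_0(Y|A_2).$$
Since $Q=I/m$ is admissible in (3), $h_0(Z_2|X_2)\le h(S_2)+C_1+\frac m2\log m$. With (21), this gives (5d) up to $O(m\log2m)$.

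*Constraint (5c).* By (17) and (19),
$$I(M_1;M_2)=h(Z_1^n|W_1)+h(Z_2^n|W_2)-h(Z_1^nZ_2^n|W)\le n\big[C_1+C_2+I(S_1;S_2)\big].$$
The inequality $I(M_1;M_2|V^n)\ge0$ is equivalent to
$$h(V^n)\le I(M_1;M_2)+h(V^n|M_1)+h(V^n|M_2)-h(V^n|M_1M_2).$$
The last entropy equals $n(h_1+h_2)$. By (20),
$$h(V^n)\le n\big[C_1+C_2+I(S_1;S_2)+h_1+h_2+O(m)\big].$$
On the other hand, the chain rule, (21) and Lemma 2(i) give
$$\begin{aligned}h_0(V|X)-h_1-h_2&\ge I_0(V_1;S_2|X)+r_1+r_2\\&=I(S_1;S_2)-I_0(S_1;S_2|XV_1)+r_1+r_2\\&\ge I(S_1;S_2)+r_1+r_2-m.\end{aligned}$$
Combining the last two displays with (18) and (19),
$$n(R_1+R_2)\le h(V^n)+h(Y^n|V^n)-h(Y^nV^n|W)\le n\big[\Delta_1+\Delta_2+I_0(X;Y|V)+O(m)\big].$$

Every constraint in (5) thus holds up to $O(m\log2m)$, which proves the theorem. ∎

## Appendix D: Proofs of the Examples

### A. Example 1

Here $\Delta_k=2r$ and $\Sigma_k=\operatorname{diag}\big(1/(1+a^2),\,D/(1+D)\big)$. Every mutual information in (5a), (5c) and (5d) is at most 1, and $I_0(X;Y)=3r+O(1)$. Corollary 1 gives the sum capacity $2r+O(1)$.

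In [1, Thm. 1], write $\tilde U$ for the three superposition auxiliaries and $\tilde V_k$ for the common descriptions. Its last sum-rate constraint implies
$$R_1+R_2\le I(X;Y)-I(\tilde V_1;Z_1|\tilde UXY)-I(\tilde V_2;Z_2|\tilde UXY\tilde V_1).$$
Given $(\tilde U,X)$, the groups $(S_1,\tilde V_1)$, $(S_2,\tilde V_2)$ and $S_0$ are independent. The two subtracted terms therefore equal $I(S_k;\tilde V_k\tilde UXZ_{\bar k})$ for $k=1,2$. Each is at least $r$, because the estimator of $S_k$ in [1] is a function of these variables. Since $I(X;Y)\le3r+1$, the sum rate is at most $r+1$.

In [1, Thm. 3], take independent standard Gaussian inputs and constant auxiliaries. Every rate bound is at least $3r$, and dependence balance holds. The genie-aided distortion is zero, and the rate-limited sensing constraint reads $r\le3r$. So that outer bound contains $(3r,0)$.

### B. Example 2

The slacks and the variables $V_k$ are unchanged, and (5b) still equals $3r+O(1)$. Now
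$$\operatorname{Var}_0(Y'|A_{\bar k})\ge1,\qquad\operatorname{Var}_0(Y'|X_kV_kA_{\bar k})\le2D.$$
The right side of (5d) is therefore at least $3r-\frac12$. Constraints (5a) and (5c) allow a sum rate of at least $4r$. Apply Corollary 1.

### C. Example 3

Here $C_1=r_1=\frac12$ and $C_2=r_2=0$. Under the reference law, the variance of $X_1$ given $(A_2,V)$ is bounded below by an absolute constant. Hence $\mathcal P$ contains a pair with $R_1=\log a-O(1)$.

For any admissible code sequence, the distortion constraint gives $I(S_1^n;Z_2^n)\ge n/2-o(n)$. The power constraint gives $I(S_1^nX_1^n;Z_2^n)\le n/2$. Thus $I(X_1^n;Z_2^n|S_1^n)=o(n)$. The conditional entropy power inequality gives
$$2^{\frac2nI(X_1^n;Y^n|S_1^n)}\le1+a^2\Big(2^{\frac2nI(X_1^n;Z_2^n|S_1^n)}-1\Big).$$
So $I(X_1^n;Y^n|S_1^n)=o(n)$, and Fano's inequality gives $R_1=0$. ∎
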